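\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\pa{\partial}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\Res{{\cal R}}
\def\bo{\bar\omega}

\begin{document}

\title{The exact one-loop weight of instanton constituents\\ in the $O(3)$ and $CP^{N-1}$ models at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop weight of all twisted $CP^{N-1}$ instantons on $R\times S^1$ is computed, for any charge, any separation of the constituents and any nondegenerate holonomy. In the $O(3)$ model almost every instanton is a continued fraction of single constituents, and in these variables the weight is exactly that of an ideal gas.
\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional $O(3)$ and $CP^{N-1}$ models share asymptotic freedom and instantons \cite{BP} with Yang-Mills theory, yet admit exact calculations. On the plane the one-loop measure is known for all instantons \cite{FFS,BL}. For $O(3)$ it is a Coulomb gas of the zeroes and poles of the field, the `instanton quarks', which are not visible in the action density.

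Visible constituents appear on $R\times S^1$ with twisted boundary conditions. Bruckmann \cite{Bruckmann} showed that a large $O(3)$ instanton of unit charge splits into two static lumps of charges $\omega$ and $1-\omega$, where $\omega$ is the holonomy parameter. Such solutions had also appeared in \cite{Eto}. The splitting was extended to all charges and to $CP^{N-1}$ in \cite{Brendel,Harland}, and twisted tori were treated in \cite{torus}. These results are classical, and the constituents emerge at large separation.

In gauge theory, the splitting of calorons into monopoles \cite{KvBLL} was followed by a calculation of the quantum weight of the unit charge caloron \cite{DGPS}. The sigma model constituents are widely used in semiclassics \cite{DU}. To my knowledge, however, their determinant has been computed only in the dilute regime, for a distant pair of constituent and anticonstituent \cite{Fujimori,Sheu}.

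Here I show that in the $O(3)$ model the decomposition into constituents is {\em exact at every charge and every separation, and survives the quantum fluctuations}. Up to a set of measure zero each instanton is a continued fraction of single constituents, Eq.~(\ref{cf}), and {\em its one-loop weight is the product of their weights}, Eq.~(\ref{ideal}). This follows from a closed formula for all twisted $CP^{N-1}$ instantons, Eq.~(\ref{weight}), which includes the normalization. That formula also determines the holonomies at which the constituents are free of long range forces.

\section{The model and its solitons on the cylinder}

Lengths are measured in units of $\beta/2\pi$, so that $z=x+iy$ with $y\sim y+2\pi$. The field is a vector $v\in\mathbb C^N$ up to rescaling, with action
\begin{equation}
S=\frac1{g^2}\int d^2x\,\frac{|\Pi\,\pa_\mu v|^2}{|v|^2}\,,\qquad
\Pi=1-\hat v\hat v^\dagger\,,\quad \hat v=\frac v{|v|}\,.
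\end{equation}
The $O(3)$ model is the case $N=2$, with stereographic field $u=v_1/v_0$.

The boundary condition is $v_j(z+2\pi i)=e^{2\pi i\mu_j}v_j(z)$, and the $N$ phases are assumed distinct. I arrange all numbers $\mu_j+\mathbb Z$ into an increasing sequence $\mu_i$, $i\in\mathbb Z$. Then $\mu_{i+N}=\mu_i+1$, and the associated basis vectors obey ${\bf e}_{i+N}={\bf e}_i$. The $i$th classical vacuum is $v=e^{\mu_iz}{\bf e}_i$, and the constituent charges are
\begin{equation}
\omega_i=\mu_i-\mu_{i-1}\in(0,1)\,.
\end{equation}
For $N=2$ they alternate between $\omega_1=\omega$ and $\omega_2=\bo\equiv1-\omega$.

The instantons of finite action are the nowhere vanishing vectors \cite{Brendel,Harland}
\begin{equation}
v=\sum_{i=0}^K b_i\,e^{\mu_iz}\,{\bf e}_i\,,\qquad b_0=1\,,\quad b_K\neq0\,,\quad K\geq1\,.
\label{sol}
\end{equation}
Here the vacuum at $x\to-\infty$ has been labelled 0, and a rescaling of $v$ has been used to set $\mu_0=0$. The charge density, the charge and the action are
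\begin{equation}
q=\frac1{4\pi}\nabla^2\ln|v|^2\,,\qquad Q=\mu_K=\sum_{i=1}^K\omega_i\,,\qquad S=\frac{2\pi Q}{g^2}\,.
\end{equation}
The charge need not be an integer. When no $b_i$ vanishes, one defines locations $z_i=x_i+iy_i$ by
\begin{equation}
b_i/b_{i-1}=e^{-\omega_iz_i}\,,\qquad y_i\sim y_i+2\pi/\omega_i\,.
\label{loc}
\end{equation}
For $x_1\ll\dots\ll x_K$ the density has $K$ lumps, of charges $\omega_i$, at the $x_i$ \cite{Brendel}.

\section{Constituents as a continued fraction}

Let $N=2$ and $w=e^z$. Then $v=(R(w),\,e^{\omega z}P(w))$ with
\begin{equation}
R=\sum_{j=0}^m b_{2j}w^j\,,\qquad P=\sum_{j=0}^n b_{2j+1}w^j\,,\qquad m=\lfloor K/2\rfloor\,,\quad n=K-1-m\,.
\end{equation}
Let $\Res$ be the resultant of $R$ and $P$, taken with these degrees. It is homogeneous of degree $K-1$ in $b_0,\dots,b_K$. The vector $v$ vanishes nowhere precisely if $\Res\neq0$.

The leftmost constituent can be removed by one step of Routh's algorithm \cite{HT}. For $K\geq2$ and $b_1=e^{-\omega Z_1}\neq0$ write $R=P/b_1+w\tilde R$. This gives
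\begin{equation}
\frac1u=e^{-\omega(z-Z_1)}+\tilde u\,,\qquad \tilde u=e^{\bo z}\,\frac{\tilde R}{P}\,.
\end{equation}
The remainder $\tilde u$ is an instanton with $K-1$ constituents and with $\omega$ and $\bo$ exchanged. Its normalized coefficients are
\begin{equation}
(\tilde b_0,\tilde b_1,\tilde b_2,\tilde b_3,\dots)=\frac1{b_1}\Big(b_1,\;b_2-\frac{b_3}{b_1},\;b_3,\;b_4-\frac{b_5}{b_1},\;\dots\Big)\,,\qquad \tilde b_{K-1}=\frac{b_K}{b_1}\,,
\label{step}
\end{equation}
where $b_i=0$ for $i>K$. At the roots of $P$ one has $R=w\tilde R$. Hence the resultant of $R$ and $P$ is $\pm b_1$ times that of $P$ and $\tilde R$. By homogeneity $\Res=\pm b_1^{K-1}\tilde\Res$, where $\tilde\Res$ is formed from the $\tilde b_i$.

Iterating, and using $u=b_1e^{\omega z}$ for $K=1$, one arrives at
\begin{equation}
u=\cfrac1{e^{-\omega_1(z-Z_1)}+\cfrac1{e^{-\omega_2(z-Z_2)}+\cfrac1{\ddots+\cfrac1{e^{-\omega_K(z-Z_K)}}}}}\,,\qquad Z_i\sim Z_i+\frac{2\pi i}{\omega_i}\,.
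\label{cf}
\end{equation}
Each step is invertible and preserves the conditions $b_K\neq0$ and $\Res\neq0$. The algorithm fails only if one of the successive coefficients $b_1,\tilde b_1,\dots$ vanishes. Therefore {\em every choice of $Z_1,\dots,Z_K$ gives a regular instanton, and every instanton outside a proper algebraic subset is obtained exactly once}. For $K=2$ this is the solution of \cite{Bruckmann}, up to a phase convention.

Apart from the overall normalization, the step (\ref{step}) multiplies $b_{2j}$ by $1-e^{-\omega(z_{2j+1}-z_1)}$. So for $x_1\ll\dots\ll x_K$ the $Z_i$ agree with the lump locations $z_i$ up to exponentially small terms.

At fixed $b_1$, the map from $(b_2,\dots,b_K)$ to $(\tilde b_1,\dots,\tilde b_{K-1})$ has Jacobian $b_1^{1-K}$. Consequently
\begin{equation}
\frac{db_1\cdots db_K}{b_K\Res}=\pm\frac{db_1}{b_1}\,\frac{d\tilde b_1\cdots d\tilde b_{K-1}}{\tilde b_{K-1}\tilde\Res}=\dots=\pm\prod_{i=1}^K\omega_i\,dZ_i\,.
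\label{flat}
\end{equation}
Logarithmic coordinates of this kind on spaces of rational functions are familiar from cluster theory \cite{GSV}. The next three sections will show that the modulus squared of (\ref{flat}) is, up to a constant, the quantum weight.

\section{The quantum weight}

Now let $N$ be arbitrary. For a fluctuation $v\to v+|v|\psi$ with $\psi=\Pi\psi$, the Bogomolnyi decomposition gives
\begin{equation}
S=\frac{2\pi Q}{g^2}+\frac1{g^2}\|D\psi\|^2+O(\psi^3)\,,\qquad D=\Pi\,|v|^{-1}(\pa_x+i\pa_y)\,|v|\,.
\label{fluct}
\end{equation}
The zero modes belonging to $b_1,\dots,b_K$ are $\psi_i=\Pi\,{\bf e}_ie^{\mu_iz}/|v|$. Their Gram matrix is called $G$.

All operators below have the form $D=\nabla_x+i\nabla_y$ with a unitary connection, so that
\begin{equation}
\Delta\equiv D^\dagger D=-\nabla_\mu^2-F\,,\qquad\tilde\Delta\equiv DD^\dagger=-\nabla_\mu^2+F\,,\qquad F=i[\nabla_x,\nabla_y]\,.
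\end{equation}
For $x\to\pm\infty$ they approach $\pa_x+B_\pm$ exponentially fast, together with all derivatives. The $B_\pm$ are self-adjoint and invertible operators on the circle. The vacuum is divided out by subtracting the asymptotic heat trace,
\begin{equation}
H(t)=\lim_{L\to\infty}\Big[\int_{|x|<L}d^2x\,\tr e^{-t\Delta}(z,z)-\frac L{\sqrt{4\pi t}}\big(\Tr e^{-tB_+^2}+\Tr e^{-tB_-^2}\big)\Big]\,.
\label{H}
\end{equation}
For integer $Q$ this is the usual comparison with the vacuum. Otherwise one compares with vacuum 0 on $x<0$ and with vacuum $K$ on $x>0$.

I use the following standard facts about such operators on cylindrical ends \cite{Melrose}. $D$ is Fredholm. The heat kernels of $\Delta$ and $\tilde\Delta$ approach those of $-\pa_x^2+B_\pm^2$ exponentially in $|x|$. Subtracted traces such as (\ref{H}) have the usual local expansion for $t\to0$ and tend exponentially to the zero mode contribution for $t\to\infty$. All this holds smoothly in parameters, as long as the $B_\pm$ remain invertible and the number of zero modes is constant. One can thus define
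\begin{equation}
\ln{\det}'\Delta=-\zeta'(0)\,,\qquad\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty dt\,t^{s-1}\big(H(t)-\dim\ker D\big)\,.
\end{equation}

Each complex mode $c$ is integrated with $M^2d^2c/\pi g^2$, where $M$ is the renormalization scale. For the operator (\ref{fluct}) one has $\tr F=2\pi Nq$, see Eq.~(\ref{curv}) below, and therefore $\zeta(0)+K=H(0)=NQ/2$. The one-loop weight is then
\begin{equation}
dW=e^{-S}\Big(\frac{M^2}{\pi g^2}\Big)^K\frac{\det G}{{\det}'(\Delta/M^2)}\prod_{i=1}^Kd^2b_i
=\frac{\Lambda^{NQ}}{(\pi g^2)^K}\,e^{-X}\prod_{i=1}^Kd^2b_i\,,
\label{defW}
\end{equation}
where
\begin{equation}
\Lambda^N=M^Ne^{-2\pi/g^2}\,,\qquad X=\ln\frac{{\det}'\Delta}{\det G}\,.
\end{equation}
In physical units $\Lambda$ stands for $\Lambda\beta/2\pi$.

As in \cite{FFS,BL}, the determinant is found from its variation. The new feature is a contribution from the two ends. Let $D$ have no cokernel and let $\delta D=[D,\sigma]$. Here $\sigma$ is Hermitian and tends exponentially to constants $\sigma_\pm$ that commute with $B_\pm$. The zero modes are transported by $\delta\psi=-\sigma\psi$.

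If $\sigma$ has compact support, the relations $\delta\Delta=\sigma\Delta+\Delta\sigma-2D^\dagger\sigma D$ and $De^{-t\Delta}=e^{-t\tilde\Delta}D$ give
\begin{equation}
\delta H=-t\,\Tr\delta\Delta\,e^{-t\Delta}=2t\,h'(t)\,,\qquad h(t)=\Tr\sigma\big(e^{-t\Delta}-e^{-t\tilde\Delta}\big)\,.
\end{equation}
For general $\sigma$, apply this to $\chi\sigma$ with a cutoff function $\chi(x)$, and use $[D,\chi\sigma]=\chi[D,\sigma]+\chi'\sigma$. As the cutoff recedes, the term with $\chi'$ can be evaluated with the asymptotic operators, for which $D+D^\dagger=2B_\pm$. Writing $[f]^+_-=f_+-f_-$, one finds
\begin{equation}
\delta H=2t\,h'(t)-\sqrt{t/\pi}\,\big[\Tr\sigma Be^{-tB^2}\big]^+_-\,.
\end{equation}
Now insert this into $\delta\ln\det'\Delta=-\int\delta H\,dt/t$. The local expansion gives $h(0)=\int\tr\sigma F/2\pi$. The limit $h(\infty)$ is the trace of $\sigma$ over the zero modes, which equals $-\frac12\delta\ln\det G$. Hence
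\begin{equation}
\delta X=\frac1\pi\int d^2x\,\tr\sigma F+\big[\eta(\sigma,B)\big]^+_-\,,\qquad
\eta(\sigma,B)=\int_0^\infty\frac{dt}{\sqrt{\pi t}}\,\Tr\sigma Be^{-tB^2}\,.
\label{var}
\end{equation}
The last quantity is an eta invariant. For a spectrum $\alpha+\mathbb Z$ with $0<\alpha<1$ it equals $(1-2\alpha)\sigma$.

\section{The case of a line bundle}

The basic case is the operator $D=e^{-\varphi}(\pa_x+i\pa_y)e^{\varphi}$, acting on functions with Fourier modes $e^{i\kappa y}$, $\kappa\in\nu+\mathbb Z$. Let $\varphi$ be real and approach $a_\pm x+c_\pm$ exponentially, with $a_+>a_-$. Assume that the fractional parts $\alpha_\pm$ of $a_\pm-\nu$ are nonzero.

Then $F=\nabla^2\varphi$ and there is no cokernel. The kernel has the basis $e^{\kappa z-\varphi}$ with $a_-<\kappa<a_+$, and I call its dimension $k$. In this basis I claim
\begin{equation}
X=\frac1{2\pi}\int d^2x\,\varphi\nabla^2\varphi+\Big[(a+1-2\alpha)\,c+a\ln2+\frac12\ln\frac{\Gamma(\alpha)}{\Gamma(1-\alpha)}\Big]^+_--k\ln4\pi\,.
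\label{line}
\end{equation}

For $\delta\varphi=\sigma$, Green's identity gives $\delta\int\varphi\nabla^2\varphi=2\int\sigma\nabla^2\varphi-2\pi[a\sigma]^+_-$. So the right hand side of (\ref{line}) varies exactly as in (\ref{var}). It therefore suffices to prove (\ref{line}) for a $\varphi$ that is independent of $y$ and linear for $|x|\geq1$. In that case $\Delta$ decomposes into the operators
\begin{equation}
\Delta_\kappa=-\pa_x^2+(\varphi'-\kappa)^2-\varphi''\,,\qquad B_\pm=a_\pm-\kappa\,.
\end{equation}

{\em Single modes.} These are treated with the Gelfand-Yaglom method \cite{GY}. Let $f_\pm$ solve $(\Delta_\kappa+\rho)f=0$ and equal $e^{\mp k_\pm x}$ for $\pm x\geq1$, where $k_\pm=\sqrt{B_\pm^2+\rho}$. Let ${\cal W}=f_+f_-'-f_+'f_-$ be their Wronskian. The diagonal of the resolvent is $f_+f_-/{\cal W}$, and
\begin{equation}
f_+f_-=\big(f_+\pa_\rho f_-'-f_+'\pa_\rho f_-\big)'\,.
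\end{equation}
Evaluating the bracket at $x=\pm L$ shows that the subtracted trace of the resolvent is $\pa_\rho\ln({\cal W}/\sqrt{k_+k_-})$. Thus
\begin{equation}
\det(\Delta_\kappa+\rho)=\frac{\cal W}{2\sqrt{k_+k_-}}\,,
\end{equation}
since both sides tend to 1 for $\rho\to\infty$.

At $\rho=0$ one has the explicit solution $\psi=e^{\kappa x-\varphi}$. There are three cases.
\begin{itemize}
\item If both $B_\pm>0$, then $f_+=e^{c_+}\psi$ and ${\cal W}=2B_-e^{c_+-c_-}$.
\item If both $B_\pm<0$, then $f_-=e^{c_-}\psi$ and ${\cal W}=2|B_+|e^{c_--c_+}$.
\item If $B_-<0<B_+$, then $f_\pm=e^{c_\pm}\psi$, ${\cal W}=0$ and $\pa_\rho{\cal W}=\int f_+f_-\,dx=e^{c_++c_-}G_{\kappa\kappa}/2\pi$.
\end{itemize}
In all three cases the contribution of the mode to $X$ is
\begin{equation}
X_\kappa=\Big[{\rm sgn}B\,\big(c-\tfrac12\ln|B|\big)\Big]^+_-\,,
\end{equation}
with an additional $-\ln4\pi$ in the third. Summing over $|\kappa-\nu|\leq n$ produces Gamma functions, and Stirling's formula gives
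\begin{equation}
\sum_{|\kappa-\nu|\leq n}X_\kappa=\Big[(2a-2\nu+1-2\alpha)\,c-a\ln n+\frac12\ln\frac{\Gamma(\alpha)}{\Gamma(1-\alpha)}\Big]^+_--k\ln4\pi+o(1)\,.
\label{low}
\end{equation}

{\em High modes.} The remaining modes have to be summed before the continuation to $s=0$. Define $I_j=\int dx\,\big((\varphi')^j-a_\pm^j\big)$, with $a_\pm$ taken on $\pm x>0$. Then
\begin{equation}
I_0=0\,,\qquad I_1=[c]^+_-\,,\qquad I_2=[ac]^+_--\int dx\,\varphi\varphi''\,.
\end{equation}
By the Feynman-Kac formula the diagonal of $e^{-t\Delta_\kappa}$ is $(4\pi t)^{-1/2}e^{-t\kappa^2}\langle e^Y\rangle$. Here $Y$ is the integral of $2\kappa\varphi'-\varphi'^2+\varphi''$ along a Brownian bridge based at $x$. For large $|\kappa|$ it obeys $|Y|\leq C|\kappa|t$. After the subtraction, only bridges that meet $[-1,1]$ contribute.

Expand $e^Y$ to second order, with a remainder $O(|Y|^3e^{|Y|})$. In the linear term the displacement of the bridge drops out after integrating over $x$ and averaging. In the quadratic term use $Y=2\kappa t\varphi'(x)+O(t+|\kappa|t\ell)$, where the maximal displacement $\ell$ has moments $\langle\ell^p\rangle\propto t^{p/2}$. This yields, uniformly in $t$ and for large $|\kappa|$,
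\begin{equation}
H_\kappa(t)=\frac{e^{-t\kappa^2}}{\sqrt{4\pi t}}\Big(2\kappa t\,I_1+t\big([a]^+_--I_2\big)+2\kappa^2t^2I_2\Big)+O\big(t\,e^{-t\kappa^2/4}\big)\,.
\end{equation}
Summed over $|\kappa-\nu|>n$, the error gives a term in $\zeta(s)$ that is holomorphic for ${\rm Re}\,s>-1/2$ and contributes $O(1/n)$ to $\zeta'(0)$. The explicit terms give
\begin{equation}
\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s)}\sum_{|\kappa-\nu|>n}\Big(I_1\,{\rm sgn}\kappa\,|\kappa|^{-2s}+\big(\tfrac12[a]^+_-+sI_2\big)|\kappa|^{-1-2s}\Big)\,.
\end{equation}
The prefactor is $s-2s^2\ln2+O(s^3)$. The two sums are Hurwitz zeta functions. The first equals $-2\nu$ at $s=0$. The second has the pole $1/s$ and the constant term $-2\ln n+o(1)$. The high modes thus add
\begin{equation}
[a]^+_-\ln2n+2\nu I_1-I_2+o(1)
\end{equation}
to $X$. Adding this to (\ref{low}) and letting $n\to\infty$ proves (\ref{line}).

\section{The full determinant}

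The operator (\ref{fluct}) is a quotient of the diagonal operator $\hat D=|v|^{-1}(\pa_x+i\pa_y)|v|$ on $\mathbb C^N$. The latter is massless along $\hat v$. I therefore shift the boundary phases of all fluctuations by a small amount, $\mu_j\to\mu_j-\epsilon$ with $\epsilon>0$, and remove $\epsilon$ at the end.

Each of the $N$ components of $\hat D$ is then of the type (\ref{line}), with
\begin{equation}
\varphi=\ln|v|\,,\qquad a_-=c_-=0\,,\qquad a_+=Q\,,\qquad c_+=\ln|b_K|\,.
\end{equation}
The zero modes of $\hat D$ are ${\bf e}_ie^{(\mu_i-\epsilon)z}/|v|$ with $i=1,\dots,K$.

Decompose a vector as $f\hat v+\psi$ with $\psi=\Pi\psi$. Then $\hat D$ is the member $\tau=1$ of the family
\begin{equation}
D^\tau=\begin{pmatrix}\pa_x+i\pa_y&\tau A\\0&D\end{pmatrix}\,,\qquad
A\psi=-\big((\pa_x-i\pa_y)\hat v\big)^\dagger\psi\,,\qquad AA^\dagger=4\pi q\,.
\end{equation}
Scaling an extension in this way is a standard device for Quillen metrics \cite{BGS}. The upper left entry acts on modes $\kappa\in\mathbb Z-\epsilon$. It is invertible and translation invariant, so its subtracted heat trace vanishes.

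The curvature of $D^\tau$ is $\frac12[D^\tau,D^{\tau\dagger}]$. Its upper left block is $2\pi\tau^2q$, and its lower right block is $F-\frac12\tau^2A^\dagger A$. At $\tau=1$ the curvature is $\nabla^2\ln|v|=2\pi q$ times the identity. Therefore
\begin{equation}
F=2\pi q+\tfrac12A^\dagger A\geq0\,,\qquad\tr F=2\pi Nq\,.
\label{curv}
\end{equation}
A normalizable zero mode of $\tilde\Delta=-\nabla_\mu^2+F$ would thus be covariantly constant, which is impossible. Hence $D$ has no cokernel, also at $\epsilon=0$, and neither has $D^\tau$ for $0\leq\tau\leq1$.

A change of $\tau$ is a variation $[D^\tau,\sigma]$ with $\sigma=-\hat v\hat v^\dagger\,\delta\tau/\tau$. It transports a zero mode $(f,\psi)$ of $\hat D$ to $(\tau f,\psi)$. The eta invariants in (\ref{var}) are equal at the two ends and cancel, leaving $\delta X=-2Q\,\tau\,\delta\tau$. Integrating from $\tau=0$ to $\tau=1$ gives
\begin{equation}
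X(D)=X(\hat D)+Q\,,
\label{euler}
\end{equation}
where $X(D)$ refers to the basis $e^{-\epsilon z}\psi_i$.

To write down the result, associate with each vacuum $i$ the numbers $\alpha_{il}=\mu_i-\mu_{i-l}\in(0,1)$, $l=1,\dots,N-1$, and
\begin{equation}
\eta_i=\sum_l(1-2\alpha_{il})\,,\qquad
\gamma_i=\prod_l\frac{\Gamma(\alpha_{il})}{\Gamma(1-\alpha_{il})}\,,\qquad
E_i=\sum_l\Big(\alpha_{il}(1-\alpha_{il})-\frac16\Big)\,.
\end{equation}
Here $E_i$ is the Casimir energy of that vacuum, the regularized sum of $|\alpha_{il}+n|$ over $l$ and $n\in\mathbb Z$.

For the components of $\hat D$, the fractional parts in (\ref{line}) are $\epsilon$ and $\alpha_{il}+\epsilon$, with $i=0$ at the left end and $i=K$ at the right end. The singular factor $\Gamma(\epsilon)$ cancels between the ends. The asymptotic operators of $D$ involve only the $\alpha_{il}+\epsilon$ and stay invertible, so $X(D)$ is continuous at $\epsilon=0$. Eqs.~(\ref{defW}), (\ref{line}) and (\ref{euler}) now give {\em the one-loop weight of an arbitrary twisted instanton},
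\begin{equation}
dW=\Big(\frac4{g^2}\Big)^K\Big(\frac\Lambda2\Big)^{NQ}e^{-Q}\sqrt{\frac{\gamma_0}{\gamma_K}}\;
\exp\Big(-\frac N2\int d^2x\,q\ln|v|^2\Big)\,\frac{\prod_{i=1}^Kd^2b_i}{|b_K|^{NQ+1+\eta_K}}\,.
\label{weight}
\end{equation}
The functional in the exponent has the same form as on the plane \cite{BL}. The power of $|b_K|$ and the Gamma functions come from the holonomy.

\section{Constituent properties}

\subsection{The $O(3)$ model}

For $N=2$ the integral in (\ref{weight}) can be done. Split $\ln|v|^2=\ln(1+|u|^2)+\ln|R|^2$.

For the first term set $\varrho=|u|^2/(1+|u|^2)$, so that $q\,d^2x=d\varrho\wedge d\arg u/2\pi$. At each end $u$ tends to $0$ or $\infty$, so the region between two level sets of $\varrho$ is compact. By Stokes' theorem $\int d\arg u$ is the same on all regular level sets, and it must equal $2\pi Q$. The first term therefore contributes $-Q\int_0^1d\varrho\,\ln(1-\varrho)=Q$.

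For the second term assume $b_{2m}\neq0$; the remaining cases follow by continuity. Green's identity gives
\begin{equation}
\int d^2x\,q\ln|R|^2=\sum_{R=0}\ln|v_1|^2+Q\ln|b_{2m}|^2-m\ln|b_K|^2\,,
\end{equation}
and the sum over the roots equals $\ln|\Res|^2-(n+\omega)\ln|b_{2m}|^2$. For even $K$ one has $b_{2m}=b_K$ and $Q=m=n+1$. For odd $K$ one has $Q=n+\omega$ and $m=n$. In both cases
\begin{equation}
\int d^2x\,q\ln|v|^2=Q+\ln|\Res|^2+(\omega_K-Q)\ln|b_K|^2\,.
\end{equation}
Since $\eta_K=1-2\omega_K$ and $\gamma_i=1/\gamma_{i-1}=\Gamma(\omega_i)/\Gamma(1-\omega_i)$, the weight becomes
\begin{equation}
dW=\Big(\frac4{g^2}\Big)^K\Big(\frac\Lambda{2e}\Big)^{2Q}\prod_{i=1}^K\frac{\Gamma(1-\omega_i)}{\Gamma(\omega_i)}\;\frac{\prod_id^2b_i}{|b_K\Res|^2}\,.
\label{o3}
\end{equation}
In terms of the roots of $P$ and $R$ this is a Coulomb gas, as in \cite{FFS}. In terms of the continued fraction, Eq.~(\ref{flat}) removes the interaction:
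\begin{equation}
dW=\prod_{i=1}^K\xi(\omega_i)\,d^2Z_i\,,\qquad
\xi(\omega)=\frac{4\omega^2}{g^2}\Big(\frac\Lambda{2e}\Big)^{2\omega}\frac{\Gamma(1-\omega)}{\Gamma(\omega)}\,.
\label{ideal}
\end{equation}
Thus {\em at one loop the constituents of $O(3)$ instantons form an ideal gas, for every $K$, every $\omega\in(0,1)$ and all separations}. The $Z_i$ are labelled by their place in (\ref{cf}) and range independently over their cylinders. They are the centers of lumps when they are ordered and far apart. The rest of their range covers overlapping constituents and small instantons.

Two checks are available. First, in terms of the position ${\rm Re}\,Z$ and the phase $\omega\,{\rm Im}\,Z$, the fugacity is
\begin{equation}
\frac{4\omega^2}{g^2}\,\frac{\Gamma(1-\omega)}{\Gamma(1+\omega)}\Big(\frac\Lambda{2e}\Big)^{2\omega}\,.
\end{equation}
Its square is the prefactor found for a distant constituent-anticonstituent pair in \cite{Fujimori,Sheu}, if their Kaluza-Klein cutoff is identified with $M/2e$.

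Second, for $K=2$ let $z_0$ be the pole of $u$ and $\lambda$ its residue. The modulus $|\lambda|$ is the size parameter of \cite{Bruckmann}. Then
\begin{equation}
dW=\frac{4\Lambda^2}{e^2g^4}\,d^2z_0\,\frac{d^2\lambda}{|\lambda|^2}\,.
\end{equation}
The holonomy has dropped out, as it must for small instantons, and one recovers the size distribution of the plane \cite{FFS}. Here it holds for all sizes, so the fluctuations do not bind the two constituents.

In the antiperiodic case $\omega=1/2$ the constituents can also be treated as identical particles. The field takes the equatorial value $u=-1$ at $K$ points $p_j\sim p_j+4\pi i$, defined by $v_0+v_1=\prod_j(1-\lambda_je^{z/2})$ and $\lambda_j=e^{-p_j/2}$. The $b_i$ are, up to signs, the elementary symmetric functions of the $\lambda_j$, so the Jacobian is $\pm\prod_{i<j}(\lambda_i-\lambda_j)$. Orlando's formula \cite{HT} states that $\Res=\pm\prod_{i<j}(\lambda_i+\lambda_j)$. Hence
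\begin{equation}
dW=\frac1{K!}\Big(\frac\Lambda{2eg^2}\Big)^K\prod_{i<j}\Big|\tanh\frac{p_i-p_j}4\Big|^2\prod_{j=1}^Kd^2p_j\,.
\end{equation}
In these variables {\em the interaction is exactly two-body and decays exponentially}.

\subsection{The $CP^{N-1}$ models}

In going from vacuum $i-1$ to vacuum $i$, the numbers $0,\alpha_{i-1,1},\dots,\alpha_{i-1,N-1}$ all increase by $\omega_i$ and become $\alpha_{i1},\dots,\alpha_{i,N-1},1$. This implies
\begin{equation}
\eta_i-\eta_{i-1}=2-2N\omega_i\,,\qquad E_i-E_{i-1}=\omega_iT_i\,,\qquad T_i\equiv\eta_i-1+N\omega_i\,.
\label{rec}
\end{equation}
Define the interaction
\begin{equation}
U=\int d^2x\,q\ln|v|^2-Q-2\sum_{i<j}\omega_i\omega_j(x_j-x_i)\,,
\end{equation}
and use $\ln|b_j|=-\sum_{i\leq j}\omega_ix_i$ to rewrite (\ref{weight}) in the locations (\ref{loc}). Apart from $U$, the coefficient of $\omega_ix_i$ in the logarithm of the density is
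\begin{equation}
-2(K-i+1)+(NQ+1+\eta_K)-N(\mu_{i-1}+\mu_i-Q)\,,
\end{equation}
which equals $T_i$ by (\ref{rec}). So, without approximation,
\begin{equation}
dW=e^{-NU/2}\prod_{i=1}^K\xi_i\,e^{(E_i-E_{i-1})x_i}\,d^2z_i\,,\qquad
\xi_i=\frac{4\omega_i^2}{g^2}\Big(\frac\Lambda2\Big)^{N\omega_i}e^{-(1+N/2)\omega_i}\sqrt{\frac{\gamma_{i-1}}{\gamma_i}}\,.
\label{fact}
\end{equation}

The interaction $U$ has short range. To see this, let $x_{i+1}-x_i\geq d$ for all $i$, with $d$ large, and put $\omega_*=\min_i\omega_i$. Write $\ln|v|^2=f(x)+r$ with $f=\max_i\ln|b_ie^{\mu_iz}|^2$. Then $f''=2\sum_i\omega_i\delta(x-x_i)$ and $f(x_j)=2\sum_{i<j}\omega_i(x_j-x_i)$. Integration by parts gives
\begin{equation}
U=\sum_i\omega_i\big(2\bar r(x_i)-1\big)-\frac1{4\pi}\int d^2x\,|\nabla r|^2\,,
\label{U}
\end{equation}
where the bar denotes the average over $y$.

Consider the points for which $x_i$ is the nearest location, and let $d'(x)\geq d/2$ be the distance to the nearest other one. There the terms $i-1$ and $i$ dominate in (\ref{sol}), and they lie in different components. All other terms are relatively $O(e^{-\omega_*d'})$. Therefore
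\begin{equation}
r=\ln\big(1+e^{-2\omega_i|x-x_i|}\big)+O(e^{-\omega_*d'})\,,
\end{equation}
and the same estimate holds for $\nabla r$. Integrated over the whole cylinder, the leading term contributes $\omega_i(2\ln2-1)-2\omega_i(\ln2-\frac12)=0$ to (\ref{U}). Thus $U=O(e^{-\omega_*d/2})$, with a constant depending only on $K$ and the holonomy.

At large distance only the exponentials in (\ref{fact}) remain. For integer $Q$ one has $E_K=E_0$, and they combine to
\begin{equation}
\exp\Big(-\sum_{i=1}^{K-1}(E_i-E_0)(x_{i+1}-x_i)\Big)\,.
\end{equation}
Neighboring constituents thus feel a linear potential, whose slope is the excess Casimir energy of the vacuum between them. Linear potentials also occur between the monopoles of a caloron \cite{DGPS}.

From (\ref{rec}) one has $T_{i+1}-T_i=2-N(\omega_i+\omega_{i+1})$ and $\sum_{i=1}^N\omega_iT_i=0$. The $T_i$ therefore all vanish exactly when they are all equal. It follows that {\em all long range forces are absent if and only if}
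\begin{equation}
\omega_i+\omega_{i+1}=\frac2N\qquad\mbox{for all }i\,.
\end{equation}
For odd $N$ this singles out the $Z_N$ symmetric holonomy. For even $N$ it allows a one-parameter family with alternating charges, which for $N=2$ comprises all holonomies.

\section{Conclusions}

The constituents of twisted $O(3)$ instantons were found as lumps in the classical action density. They turn out to be exact building blocks: a continued fraction assembles any number of them into a solution, and the one-loop measure factorizes over them with the fugacities (\ref{ideal}). The Coulomb gas of instanton quarks and the ideal gas of constituents are the same measure in two coordinate systems.

In the $CP^{N-1}$ models the weight is given by (\ref{weight}). It consists of explicit fugacities, linear Casimir potentials and a short range interaction. The determinant (\ref{line}) with $\varphi=\ln|v|$ also applies to the minimally coupled fermions of \cite{Brendel}, for generic boundary phase.

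These results concern the one-loop measure on selfdual solutions. They do not include anti-instantons, and the integral of (\ref{ideal}) retains the logarithmic divergence from small $O(3)$ instantons. In the selfdual model of \cite{HU} the one-loop measure has been argued to be exact \cite{Nguyen}. Eq.~(\ref{weight}) should therefore be the starting point for summing all instantons of that model on a circle of any size.

\begin{thebibliography}{99}
\bibitem{BP} A.~A.~Belavin and A.~M.~Polyakov, JETP Lett. {\bf 22}, 245 (1975).
\bibitem{FFS} V.~A.~Fateev, I.~V.~Frolov and A.~S.~Schwarz, Nucl. Phys. B {\bf 154}, 1 (1979).
\bibitem{BL} B.~Berg and M.~L\"uscher, Commun. Math. Phys. {\bf 69}, 57 (1979).
\bibitem{Bruckmann} F.~Bruckmann, Phys. Rev. Lett. {\bf 100}, 051602 (2008), arXiv:0707.0775.
\bibitem{Eto} M.~Eto, Y.~Isozumi, M.~Nitta, K.~Ohashi and N.~Sakai, Phys. Rev. D {\bf 72}, 025011 (2005).
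\bibitem{Brendel} W.~Brendel, F.~Bruckmann, L.~Janssen, A.~Wipf and C.~Wozar, Phys. Lett. B {\bf 676}, 116 (2009), arXiv:0902.2328.
\bibitem{Harland} D.~Harland, J. Math. Phys. {\bf 50}, 122902 (2009), arXiv:0902.2303.
\bibitem{torus} Y.~Hayashi, T.~Misumi, M.~Nitta, K.~Ohashi and Y.~Tanizaki, arXiv:2507.12802.
\bibitem{KvBLL} T.~C.~Kraan and P.~van Baal, Nucl. Phys. B {\bf 533}, 627 (1998); K.~Lee and C.~Lu, Phys. Rev. D {\bf 58}, 025011 (1998).
\bibitem{DGPS} D.~Diakonov, N.~Gromov, V.~Petrov and S.~Slizovskiy, Phys. Rev. D {\bf 70}, 036003 (2004); S.~Slizovskiy, arXiv:0707.0851.
\bibitem{DU} G.~V.~Dunne and M.~\"Unsal, JHEP {\bf 11}, 170 (2012), arXiv:1210.2423.
\bibitem{Fujimori} T.~Fujimori, S.~Kamata, T.~Misumi, M.~Nitta and N.~Sakai, JHEP {\bf 02}, 190 (2019), arXiv:1810.03768.
\bibitem{Sheu} C.-H.~Sheu, arXiv:2611.13554.
\bibitem{HT} O.~Holtz and M.~Tyaglov, SIAM Rev. {\bf 54}, 421 (2012), arXiv:0912.4703.
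\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, Acta Math. {\bf 206}, 245 (2011).
\bibitem{Melrose} R.~B.~Melrose, {\em The Atiyah-Patodi-Singer Index Theorem} (A~K~Peters, 1993); W.~M\"uller, Commun. Math. Phys. {\bf 192}, 309 (1998).
\bibitem{GY} I.~M.~Gelfand and A.~M.~Yaglom, J. Math. Phys. {\bf 1}, 48 (1960).
\bibitem{BGS} J.-M.~Bismut, H.~Gillet and C.~Soul\'e, Commun. Math. Phys. {\bf 115}, 49 (1988).
\bibitem{HU} Y.~Hayashi and M.~\"Unsal, arXiv:2608.30160.
\bibitem{Nguyen} M.~Nguyen, arXiv:2611.09648.
\end{thebibliography}

\end{document}
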